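\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\def\bZ{{\bf Z}}
\def\bQ{{\bf Q}}
\def\bC{{\bf C}}
\def\paf{{\rm PAF}}
\def\dft{{\rm DFT}}

\begin{document}

\begin{center}
{\bf\LARGE Compression of Perfect Polyphase Sequences and
Mow's Conjecture for Squarefree Lengths\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent A complex sequence of length $v$ is perfect if its periodic
autocorrelation vanishes at every nonzero shift. Suppose that the terms of
such a sequence are $h$th roots of unity and that a prime $p$ divides $v$
exactly once. We prove that $p$ divides $h$, and that $4$ divides $h$ if
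$p=2$. The proof compresses all modulations of the sequence to length $p$.
For squarefree $v$ this determines all $h$ for which a circulant Butson
Hadamard matrix $BH(v,h)$ exists, and so proves Mow's conjecture on the
least alphabet size for these lengths. It also settles the existence problem
of Kumar, Scholtz and Welch for generalized bent functions of one variable.
Towards Turyn's conjecture, we show that a circulant complex Hadamard matrix
of order $v>4$ must have $8\mid v$ and $p^2\mid v$ for every prime $p\mid v$.
This eliminates the eleven orders $v\le1000$ left open by Arasu, de Launey
and Ma.
\end{abstract}

\section{Introduction}

Let $G$ be an additive abelian group of order $v$. An {\em array} on $G$ is
a function $A:G\to\bC$. If $G=\bZ_v$ we call it a {\em sequence} of length
$v$ and write $A=[a_0,\ldots,a_{v-1}]$. The periodic autocorrelation
function of $A$ is
$$ \paf_A(s)=\sum_{g\in G}A(g+s)\overline{A(g)},\qquad s\in G. $$

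\begin{definition}
The array $A$ is {\em perfect} if $\paf_A(s)=0$ for all $s\ne0$, and then
$\paf_A(0)$ is its {\em weight}. It is an {\em $h$-phase} array if all its
values are $h$th roots of unity, and {\em polyphase} if it is $h$-phase for
some $h$.
\end{definition}

A perfect $h$-phase sequence of length $v$ is the first row of a circulant
Butson Hadamard matrix $BH(v,h)$. The basic problem is to find the pairs
$(v,h)$ for which one exists. Write $v=sr^2$ with $s$ squarefree.
Mow \cite{Mow} conjectured in 1996 that the least possible $h$ is $2sr$ if
$s$ is even and $r$ is odd, and $sr$ otherwise. Constructions are given in
\cite{Chu,Mow,DS}, and nonexistence results in \cite{MN,HS,Duc,LCZ}. The
latter rest mainly on self-conjugacy \cite{Turyn65}, field descent and
vanishing sums of roots of unity, and they need special hypotheses on $v$
and $h$. Do Duc \cite{Duc} counted 2687 undecided pairs with $v,h\le100$.

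Two special cases have a literature of their own.

The first is $h=v$. Kumar, Scholtz and Welch \cite{KSW} call a function
$f:\bZ_q^n\to\bZ_q$ {\em generalized bent of type} $[n,q]$ if the array
$e^{2\pi if/q}$ is perfect. They constructed such functions except when $n$
is odd and $q\equiv2\pmod4$. In that case they proved nonexistence if $-1$
is a power of $2$ modulo $q/2$. For $n=1$, Pei \cite{Pei} excluded $q=14$,
Ikeda \cite{Ikeda} excluded the $q$ whose odd prime divisors satisfy a
self-conjugacy condition, and the case $q=2p^a$ is also treated by Leung and
Schmidt \cite{LS}. See Ying and Deng \cite{YD} for recent progress. As they
report, functions of type $[3,14]$ are now known to exist.

The second is $h=4$, which gives the circulant complex Hadamard matrices.
They exist for $v=2,4,8,16$. The conjecture that there are no larger ones
goes back to Turyn \cite{Turyn70}; see also \cite{BBCN}. Its real analog,
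the circulant Hadamard conjecture, was recently proved in \cite{OAI}. Arasu,
de Launey and Ma \cite{ADM} left the following orders $v\le1000$ undecided.

\begin{verbatim}
   260 = 4*5*13     340 = 4*5*17     442 = 2*13*17
   468 = 4*9*13     520 = 8*5*13     580 = 4*5*29
   680 = 8*5*17     754 = 2*13*29    820 = 4*5*41
   884 = 4*13*17    890 = 2*5*89
\end{verbatim}

We solve the existence problem for every squarefree $v$ and every $h$
(Theorem \ref{thm:squarefree}). This follows from a necessary condition,
Theorem \ref{thm:main}, which applies whenever some prime divides $v$
exactly once and assumes nothing about the other primes. It also decides the
types $[1,q]$ and the eleven orders above. Section \ref{sec:results}
contains further results on relative difference sets, on cross-correlation
and on the case $h=4$. We do not solve the existence problem for general
lengths, and Turyn's conjecture remains open for the orders described in
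Theorem \ref{thm:turyn}.

Our tool is the compression of \DJ okovi\'c and Kotsireas \cite{DK}. They
show that it preserves complementarity, and they use the sum of squares of
the compressed sequences to restrict their terms. We compress all
modulations of an array, and sum the squares in one fixed position over the
modulations (section \ref{sec:compression}). In section
\ref{sec:divisibility} we show that each summand is divisible by $p$, while
the sum is not. For $p=2$ this sum is equivalent to the orthogonality
relation used in \cite{Pei,Ikeda}.

\section{The group ring approach to perfect arrays}

We identify an array $A$ with the element $\sum_g A(g)x^g$ of the group ring
$\bC[G]$, and put $A^*=\sum_g\overline{A(g)}x^{-g}$. A sequence of length
$d$ is thus an element $A(x)$ of $\bC[x]/(x^d-1)$, and it can be evaluated
at any $d$th root of unity. For $\chi$ in the character group $\widehat G$
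let
$$ \dft_A(\chi)=\sum_{g\in G}A(g)\chi(g). $$
The coefficient of $x^s$ in $AA^*$ is $\paf_A(s)$, so Fourier inversion
gives the following standard fact.

\begin{lemma} \label{le:perfect}
An array $A$ is perfect of weight $w$ if and only if $AA^*=w$, and this
holds if and only if $|\dft_A(\chi)|^2=w$ for all $\chi\in\widehat G$.
\end{lemma}

Let $\zeta_N=e^{2\pi i/N}$. By a {\em $p$-valuation} we mean an extension
$\nu$ of the $p$-adic valuation of $\bQ$ to the algebraic numbers in $\bC$,
with $\nu(p)=1$. Note that $\nu(z)$ and $\nu(\bar z)$ may differ. We need
the following classical facts.

\begin{itemize}
\item[(V1)] If $p\nmid N$, or if $p=2$ and $4\nmid N$, then $p$ is
unramified in $\bQ(\zeta_N)$, so $\nu$ takes integer values on the nonzero
elements of this field. If $N$ is odd, a $2$-valuation takes values in
$\frac12\bZ$ on the nonzero elements of $\bQ(i,\zeta_N)$.
\item[(V2)] A root of unity $\omega$ with $\nu(\omega-1)>0$ has $p$-power
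order. If $\omega$ has order $p$, then $\nu(\omega-1)=1/(p-1)$.
\item[(V3)] (Kronecker) An algebraic integer of absolute value 1 in a
cyclotomic field is a root of unity.
\item[(V4)] (Gauss) If $\nu(F)$ denotes the least valuation of a coefficient
of the polynomial $F$, then $\nu(F_1F_2)=\nu(F_1)+\nu(F_2)$.
\end{itemize}

\section{Compression of arrays} \label{sec:compression}

\begin{definition}
Let $A$ be an array on $G=\bZ_d\times H$, where $|H|=m$, and let
$\psi\in\widehat H$. The {\em $\psi$-compression} of $A$ is the sequence
$A^\psi=[a_0^\psi,\ldots,a_{d-1}^\psi]$ with terms
$$ a_j^\psi=\sum_{y\in H}A(j,y)\psi(y). $$
\end{definition}

For cyclic $G$ and the trivial character $\psi=1$ this is the
$m$-compression of \cite{DK}. In general it is the compression of the
modulated array $A(j,y)\psi(y)$. Part (a) below is the compression theorem
of \cite{DK} for a single array.

\begin{proposition} \label{pr:comp}
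Let $A$ be a perfect array on $\bZ_d\times H$ whose values have absolute
value $1$, and let $v=dm$.
\begin{itemize}
\item[(a)] Each $A^\psi$ is a perfect sequence of weight $v$.
\item[(b)] For each $j$ we have $\sum_{\psi\in\widehat H}|a_j^\psi|^2=m^2$.
\end{itemize}
\end{proposition}

\begin{proof}
If $z^d=1$, then $A^\psi(z)$ is the value of $\dft_A$ at the character
$(j,y)\mapsto z^j\psi(y)$. Thus (a) follows from Lemma \ref{le:perfect}. By
Parseval's identity on $H$, the sum in (b) equals $m\sum_y|A(j,y)|^2=m^2$.
\end{proof}

For $d=2$ it is convenient to restate this in terms of the ratios
$$ r_A(\psi)=A^\psi(-1)/A^\psi(1). $$

\begin{corollary} \label{co:two}
Under the hypotheses of Proposition \ref{pr:comp}, let $d=2$. Then
\begin{equation} \label{eq:ratio-sum}
\sum_{\psi\in\widehat H}\frac{(r_A(\psi)-1)^2}{2r_A(\psi)}=-m.
\end{equation}
If $m$ is odd and $A$ is polyphase, then every $2$-valuation $\nu$ satisfies
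\begin{equation} \label{eq:ratio-val}
\nu(r_A(\psi)-1)=\tfrac12+\tfrac12\,\nu(|a_1^\psi|^2)\ge\tfrac12 .
\end{equation}
\end{corollary}

\begin{proof}
Put $r=r_A(\psi)$. Then $|r|=1$ and $r-1=-2a_1^\psi/A^\psi(1)$, so
$$ -\frac{(r-1)^2}{r}=2-r-r^{-1}=|r-1|^2=\frac{2|a_1^\psi|^2}{m}. $$
Summing over $\psi$ gives (\ref{eq:ratio-sum}). If $m$ is odd and $A$ is
polyphase, the same equation shows that $\nu(r+r^{-1})\ge0$. Hence
$\nu(r)=0$, and (\ref{eq:ratio-val}) follows.
\end{proof}

\section{Divisibility of compressed sequences} \label{sec:divisibility}

We first consider perfect sequences of prime length.

\begin{lemma} \label{le:div}
Let $p$ be a prime which is unramified in the cyclotomic field $K$, and let
$\nu$ be a $p$-valuation. Let $B=[b_0,\ldots,b_{p-1}]$ be a perfect sequence
of algebraic integers of $K$, whose weight $w$ is an integer divisible by
$p$ but not by $p^2$. Then $\nu(|b_j|^2)\ge1$ for all $j$.
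\end{lemma}

\begin{proof}
Put $\beta=B(1)$. Since $\beta\bar\beta=w$, the numbers $\nu(\beta)$ and
$\nu(\bar\beta)$ are nonnegative integers with sum 1. So one of them is 0.
Replacing $B$ by $B^*$ changes neither the hypotheses nor the conclusion,
and we may therefore assume that $\nu(\beta)=0$.

Let ${\cal O}$ be the ring of integers of $K$. In ${\cal O}[x]/(x^p-1)$ we
have
$$ B^p\equiv\sum_j b_j^px^{jp}=\sum_j b_j^p\equiv\beta^p \pmod p. $$
Consequently
$$ \beta^pB^*\equiv B^pB^*=wB^{p-1}\equiv0\pmod p. $$
As $\nu(\beta)=0$, this gives $\nu(\bar b_j)\ge1$ for all $j$. Since
$\nu(b_j)\ge0$, the assertion follows.
\end{proof}

Whether it is $b_j$ or $\bar b_j$ that is divisible depends on $B$ and on
$\nu$. Only their product occurs in Proposition \ref{pr:comp}(b), and this
is why no self-conjugacy hypothesis is needed in the next theorem.

\begin{theorem} \label{thm:main}
Suppose that there is a perfect $h$-phase array on an abelian group of order
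$v$. Let $p$ be a prime such that $p\mid v$ and $p^2\nmid v$. Then
$p\mid h$, and if $p=2$ then $4\mid h$.
\end{theorem}

\begin{proof}
Call the array $A$, and write the group as $\bZ_p\times H$, where $m=|H|$ is
prime to $p$. Assume that the conclusion fails. By (V1), $p$ is then
unramified in $K=\bQ(\zeta_{hm})$. Fix a $p$-valuation $\nu$.

By Proposition \ref{pr:comp}(a), each $A^\psi$ is a perfect sequence of
length $p$ and weight $pm$. Its terms are algebraic integers of $K$. By
Lemma \ref{le:div} we have $\nu(|a_0^\psi|^2)\ge1$ for every
$\psi\in\widehat H$. Proposition \ref{pr:comp}(b) now gives
$$ \nu(m^2)=\nu\Big(\sum_{\psi}|a_0^\psi|^2\Big)\ge1, $$
which is impossible because $p\nmid m$.
\end{proof}

\begin{remark}
The hypothesis $p^2\nmid v$ cannot be omitted, as a form of Dillon's spread
construction \cite{Dillon} shows. Let $p\ge5$. Assign to the $p+1$ subgroups
$L$ of order $p$ in $\bZ_p^2$ the numbers
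$c_L=\zeta_6,\zeta_6^{-1},1,-1,\ldots,1,-1$, whose sum is $1$. The array
$\sum_Lc_L\sum_{g\in L}x^g$ is $6$-phase. It is perfect because its $\dft$
takes only the values $p$ and $pc_L$.
\end{remark}

For the case $h=4$ we also need a lemma on sequences of prime power length.
This lemma, and the alternating product in which we use it, come from the
proof of the circulant Hadamard conjecture in \cite{OAI}. We prove the form
that we need. It is used only in Theorem \ref{thm:turyn}.

\begin{lemma} \label{le:compare}
Let $p$ be a prime, $\nu$ a $p$-valuation and $e\ge1$. Let $B$ be a perfect
sequence of algebraic integers, of length $p^e$ and of weight $w$ with
$\nu(w)=e$. If $\omega$ is a root of unity of order $p$, then
$\nu(B(\omega)/B(1)-1)>0$.
\end{lemma}

\begin{proof}
Represent $B$ and $B^*$ by polynomials $X$ and $Y$ whose coefficients are
algebraic integers. Then $XY=w+(x^{p^e}-1)Z$, where $Z$ is a polynomial of
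the same kind. Substitute $x=1+\tau y$, where $\tau=\omega-1$. For
$1\le j\le p^e$ we have
$$ \nu\left(\binom{p^e}{j}\tau^j\right)=e-\nu(j)+\frac{j}{p-1}>e, $$
because $j\ge p^{\nu(j)}>(p-1)\nu(j)$. Hence the polynomials
$$ U(y)=X(1+\tau y)/X(1),\qquad V(y)=Y(1+\tau y)/Y(1) $$
satisfy $\nu(UV-1)>0$. Both have constant term 1, so (V4) gives
$\nu(U)=\nu(V)=0$. Their reductions are polynomials over the residue field
with product 1, and so they are constant. Thus $\nu(U-1)>0$, and it remains
to put $y=1$.
\end{proof}

\section{Existence results for perfect polyphase sequences}
\label{sec:results}

\subsection{Squarefree lengths}

\begin{theorem} \label{thm:squarefree}
Let $v$ be squarefree. A perfect $h$-phase sequence of length $v$, or
equivalently a circulant $BH(v,h)$, exists if and only if
\begin{itemize}
\item $v$ is odd and $v\mid h$, or
\item $v$ is even and $2v\mid h$.
\end{itemize}
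In particular, Mow's conjecture holds for all squarefree lengths.
\end{theorem}

\begin{proof}
For necessity, apply Theorem \ref{thm:main} to each prime divisor of $v$.
For sufficiency we use the classical quadratic sequences \cite{Chu}. If $v$
is odd, take $a_j=\zeta_v^{j^2}$; then
$\paf_A(s)=\zeta_v^{s^2}\sum_j\zeta_v^{2js}$. If $v$ is even, take
$a_j=\zeta_{2v}^{j^2}$; then
$\paf_A(s)=\zeta_{2v}^{s^2}\sum_j\zeta_v^{js}$. Both sums vanish for
$s\ne0$.
\end{proof}

\subsection{Lengths $v\equiv2\pmod4$}

In this subsection the odd part of the length is arbitrary.

\begin{theorem} \label{thm:gbf}
A generalized bent function of type $[1,q]$ exists if and only if
$q\not\equiv2\pmod4$.
\end{theorem}

\begin{proof}
Such a function gives a perfect $q$-phase sequence of length $q$. If
$q\equiv2\pmod4$, this contradicts Theorem \ref{thm:main} with $p=2$. For
all other $q$, such functions are constructed in \cite{KSW}.
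\end{proof}

Let $A$ and $B$ be perfect polyphase arrays on a group of order $v$. Their
periodic cross-correlation values are the coefficients of $AB^*$. This is a
perfect array of weight $v^2$, so some value has absolute value at least
$\sqrt v$. This is a case of Sarwate's bound \cite{Sarwate}. It is attained
exactly when all the values have absolute value $\sqrt v$, as happens for
the sequences $\zeta_v^{j^2}$ and $\zeta_v^{2j^2}$ when $v$ is odd.

\begin{theorem} \label{thm:pair}
On an abelian group of order $v\equiv2\pmod4$, no two perfect polyphase
arrays attain Sarwate's bound.
\end{theorem}

\begin{proof}
Write the group as $\bZ_2\times H$, with $m=|H|$ odd, and suppose that $A$
and $B$ attain the bound. Then $C=AB^*/\sqrt v$ is a perfect array whose
values have absolute value 1, and $r_C=r_A\overline{r_B}=r_A/r_B$.

Fix a $2$-valuation $\nu$, and write $z\equiv z'$ if $\nu(z-z')>0$. For
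$X=A,B,C$ put $\epsilon_X(\psi)=(r_X(\psi)-1)/\sqrt2$. By
(\ref{eq:ratio-val}), the values of $\epsilon_A$ and $\epsilon_B$ have
nonnegative valuation, and $r_A\equiv r_B\equiv1$. Hence $r_C\equiv1$, and
$$ \epsilon_C=(\epsilon_A-\epsilon_B)/r_B\equiv\epsilon_A+\epsilon_B,
\qquad \epsilon_C^2\equiv\epsilon_A^2+\epsilon_B^2. $$
On the other hand, (\ref{eq:ratio-sum}) gives
$\sum_\psi\epsilon_X(\psi)^2\equiv-m\equiv1$ for each of $X=A,B,C$. We
obtain the contradiction $1\equiv1+1$.
\end{proof}

\subsection{Relative difference sets}

Let $E$ be an abelian group of order $vn$ and $N$ a subgroup of order $n>1$.
A {\em $(v,n,v,v/n)$ relative difference set} is a set $D$ of
representatives for the cosets of $N$ such that each element of
$E\setminus N$ is a difference of two elements of $D$ in exactly $v/n$ ways.
In particular $n\mid v$. The group ring equation $DD^*=v+(v/n)(E-N)$ shows
that
\begin{equation} \label{eq:rds}
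\Big|\sum_{g\in D}\chi(g)\Big|^2=v \quad
\mbox{for every character $\chi$ which is nontrivial on $N$.}
\end{equation}
Cases of the next theorem in which $v$ has two or three prime divisors were
proved in \cite{Ma,LMT,FX}.

\begin{theorem} \label{thm:rds}
Suppose that an abelian group contains a $(v,n,v,v/n)$ relative difference
set with $n>1$. If a prime $p$ divides $v$ exactly once, then $n=p$. In
particular, if $v$ is squarefree then $v=n$ is a prime.
\end{theorem}

\begin{proof}
If $n\ne p$, then $n$ has a prime divisor $\ell\ne p$. Factoring out a
subgroup of index $\ell$ in $N$ gives a $(v,\ell,v,v/\ell)$ relative
difference set, so we may assume that $n=\ell$. Then $E=\bZ_p\times H$, where
$N\subseteq H$ and $p\nmid|H|$. Put $m=v/p=|H|/\ell$.

Fix a nontrivial character of $N$, and let $\psi$ run over its $m$
extensions to $H$. Put $b_j^\psi=\sum_{y:(j,y)\in D}\psi(y)$. By
(\ref{eq:rds}), the sequence $[b_0^\psi,\ldots,b_{p-1}^\psi]$ is perfect of
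weight $v$. Its terms lie in $\bZ[\zeta_{|H|}]$, so Lemma \ref{le:div} gives
$\nu(|b_0^\psi|^2)\ge1$ for any $p$-valuation $\nu$.

The set $\{y:(0,y)\in D\}$ consists of one element from each of the $m$
cosets of $N$ in $H$. Since $\sum_\psi\psi(y)=0$ for $y\in H\setminus N$, we
get $\sum_\psi|b_0^\psi|^2=m^2$. This contradicts $p\nmid m$.
\end{proof}

\subsection{The case $h=4$}

\begin{theorem} \label{thm:turyn}
Suppose that there is a circulant complex Hadamard matrix of order $v>4$.
Then $8\mid v$, and $p^2\mid v$ for every prime $p\mid v$.
\end{theorem}

\begin{proof}
Let $A$ be a perfect $4$-phase sequence of length $v$. The assertion about
odd primes follows from Theorem \ref{thm:main}. All terms of $A$ are
congruent to 1 modulo $1+i$, so $\paf_A(1)=0$ implies that $v$ is even. It
remains to exclude $v=dm$ with $d\in\{2,4\}$ and $m>1$ odd.

Identify $\bZ_v$ with $\bZ_d\times\bZ_m$. For each character $\psi$ of
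$\bZ_m$ put
$$ R(\psi)=\frac{A^\psi(-1)}{A^\psi(1)}\quad\mbox{if }d=2,\qquad
R(\psi)=\frac{A^\psi(-1)A^\psi(i)}{A^\psi(1)A^\psi(-i)}\quad\mbox{if }d=4. $$
We claim that every $2$-valuation $\nu$ satisfies
\begin{equation} \label{eq:claim}
\nu(R(1)-1)=d/4,\qquad \nu(R(\psi)-1)>d/4\quad\mbox{for }\psi\ne1.
\end{equation}
Note that $a_j^\psi\equiv\sum_y\psi(y)$ modulo $1+i$. So $a_j^\psi$ and its
complex conjugate are divisible by $1+i$ if $\psi\ne1$, and are congruent to
1 modulo $1+i$ if $\psi=1$. We prove (\ref{eq:claim}) in three cases.

\begin{enumerate}

\item The case $d=2$. Here (\ref{eq:claim}) follows at once from
(\ref{eq:ratio-val}).

\item The case $d=4$, $\psi\ne1$. Let $X$ and $Y$ be the polynomials of
degree at most 3 which represent $A^\psi/(1+i)$ and $(A^\psi)^*/(1-i)$. Then
$XY=2m+(x^4-1)Z$, and $X,Y,Z$ have coefficients in $\bZ[i,\zeta_m]$. Put
$\tau=2^{1/4}$. Since $\nu((1+\tau y)^4-1)=1$, we obtain from (V4) that
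$$ \nu(X(1+\tau y))+\nu(Y(1+\tau y))\ge1=\nu(X(1))+\nu(Y(1)). $$
The valuation of a polynomial is at most that of its constant term. Hence
$\nu(X(1+\tau y))=\nu(X(1))$. This means that the polynomial
$$ U(t)=X(1+t)/X(1)=1+u_1t+u_2t^2+u_3t^3 $$
has $\nu(u_j)\ge-j/4$. By (V1) we conclude that $\nu(u_1)\ge0$ and
$\nu(u_2),\nu(u_3)\ge-1/2$. In particular $\nu(U(-i-1)-1)\ge1/2$. Modulo
numbers of valuation at least $3/2$ we have
\begin{align*}
U(-2)&=1-2u_1+4u_2-8u_3\equiv1-2u_1,\\
U(i-1)-U(-i-1)&=2iu_1-4iu_2+4iu_3\equiv2iu_1.
\end{align*}
Therefore
$$ R(\psi)=U(-2)\,\frac{U(i-1)}{U(-i-1)}\equiv(1-2u_1)(1+2iu_1)\equiv1. $$

\item The case $d=4$, $\psi=1$. Write the compressed sequence as
$[c_0,c_1,c_2,c_3]$ and put
$$ e=c_0+c_2,\quad e'=c_0-c_2,\quad f=c_1+c_3,\quad f'=c_1-c_3. $$
These Gaussian integers are divisible by $1+i$. The four numbers $e\pm f$
and $e'\pm if'$ have norm $4m$, and hence valuation 1. Moreover
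\begin{equation} \label{eq:R1}
R(1)-1=\frac{2(ief'-fe')}{(e+f)(e'-if')}.
\end{equation}
Since $e,e',f,f'$ are congruent to each other modulo 2, either they all have
valuation $1/2$ or they are all divisible by 2.

Suppose that they all have valuation $1/2$, and put $z=(e/e')/(f/f')$. From
$|e+f|=|e-f|$ and $|e'+if'|=|e'-if'|$ we see that $e/f$ is purely imaginary
and $e'/f'$ is real. So $z$ is $i$ times a rational number of valuation 0,
and $\nu(z-1)=1/2$. However,
$$ e/e'-f/f'=2c_0/e'-2c_1/f'. $$
Both terms on the right have valuation $1/2$, and the residue field of
$\bQ(i)$ at $1+i$ has two elements. So the difference has valuation at least
1. This gives $\nu(z-1)\ge1$, a contradiction.

Thus $e,e',f,f'$ are divisible by 2. Each of $(e+e')/2$, $(f+f')/2$ and
$(e+f)/2$ is congruent to 1 modulo $1+i$. Hence one of the pairs
$(e/2,f'/2)$ and $(f/2,e'/2)$ is congruent to $(1,1)$ and the other to
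$(0,0)$. So $\nu(ief'-fe')=2$, and (\ref{eq:R1}) gives $\nu(R(1)-1)=1$.

\end{enumerate}

We now form an alternating product as in \cite{OAI}. For each prime
$p\mid m$ choose a character $\rho_p$ of $\bZ_m$ of order $p$. For a set $S$
of such primes put $\rho_S=\prod_{p\in S}\rho_p$, and let
$$ \Delta=\prod_S R(\rho_S)^{(-1)^{|S|}}. $$
This number lies in a cyclotomic field and $|\Delta|=1$. Let $\nu$ be a
$p$-valuation, for any prime $p$.

If $p\nmid v$, then $\nu(\Delta)=0$, because all values of $\dft_A$ divide
$v$.

If $p=2$, then (\ref{eq:claim}) gives $\nu(\Delta-1)=d/4>0$. In particular
$\Delta\ne1$.

If $p\mid m$, we pair each set $S$ not containing $p$ with $S\cup\{p\}$. Let
$z^d=1$. The pair $(z,\rho_S)$ defines a character of the complement of the
Sylow $p$-subgroup of $\bZ_v$. Let $B$ be the compression of $A$ to that
Sylow subgroup by this character. Then
$$ A^{\rho_S\rho_p}(z)/A^{\rho_S}(z)=B(\omega)/B(1), $$
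where $\omega$ has order $p$. As $B$ is perfect of weight $v$, Lemma
\ref{le:compare} applies. It gives $\nu(R(\rho_S\rho_p)/R(\rho_S)-1)>0$, and
so $\nu(\Delta-1)>0$.

In all cases $\nu(\Delta)=0$. So $\Delta$ is an algebraic integer, and by
(V3) it is a root of unity. Since $m>1$, (V2) shows that its order is both a
power of 2 and a power of an odd prime. Hence $\Delta=1$, a contradiction.
\end{proof}

\begin{corollary}
None of the eleven orders listed in the Introduction is the order of a
circulant complex Hadamard matrix. The number of orders $v\le x$ for which
Turyn's conjecture remains undecided is $O(\sqrt x)$.
\end{corollary}

\begin{proof}
Each of the eleven numbers is divisible exactly once by 5 or by 13. Every
order $v>4$ permitted by Theorem \ref{thm:turyn} has the form $a^2b^3$, and
there are at most $\sqrt x\sum_{b\ge1}b^{-3/2}$ such numbers up to $x$.
\end{proof}

\end{document}
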